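# Stability of Strings with Long Range Forces

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which straight strings are classically stable in the Abelian Higgs model with two complex scalar fields of charges $q_1,q_2$. Axisymmetric solutions are first shown to exist for all winding numbers $(n_1,n_2)$. We then classify their linear stability, for arbitrary charges, when the vacuum expectation values are hierarchical and the mixed quartic coupling vanishes. Provided that the local string of the heavier field is stable, the answer is governed by $\nu=n_2-n_1q_2/q_1$. Strings with $|\nu|\le1$ are stable, and strings with $|\nu|>\nu_c$ are unstable, where $\nu_c\in(3/2,2)$ is a universal constant. In between, the sign of one integral over the string core decides. For $q_1=1$, the stable strings are therefore exactly those with Goldstone winding $0$ or $\pm1$. For every $q_1\ge2$, there are stable uncompensated strings with larger Goldstone winding, including strings whose constituents repel at long distance. All results are derived analytically, with the back reaction on the gauge field included.

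## I. Introduction

A spontaneously broken $U(1)$ gauge symmetry supports the Abrikosov-Nielsen-Olesen (ANO) string [1]. When two scalar fields break the symmetry, a global $U(1)$ symmetry can be broken along with it, and its Goldstone boson can serve as the QCD axion [2]. A string may then carry both magnetic flux and Goldstone winding [3].

Hiramatsu, Ibe and Suzuki [4] constructed such uncompensated strings numerically. They derived the long-range force between the strings for hierarchical vacuum expectation values (VEVs), $\eta_1\gg\eta_2$, and vanishing mixed quartic coupling. In their $2+1$ dimensional simulations, strings with Goldstone winding $|N|>1$ disappeared, a behavior which they associated with $q_1<q_2$. In $3+1$ dimensions they found such strings to be suppressed but not absent [5].

The fate of these strings matters because each of them later bounds several axion domain walls. Subsequent work has estimated their tensions [6] and examined their formation [7]. A decomposition into strings of unit winding was proposed in Ref. [8]. Murai and Takahashi [9] argued that it is unlikely to occur, and simulated instead the binding of strings by walls. These studies rest on energy estimates and simulations. To our knowledge, it has not been determined which strings are stable against small perturbations.

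In this paper, we answer this question for all charges and winding numbers, apart from borderline parameter values, in the regime in which Ref. [4] derived the force. As we will see, the sign of the force does not decide stability, and the relevant condition on the charges is $q_1=1$ rather than $q_1<q_2$.

We rely on the theorem of Gustafson and Sigal [10] for the ANO string. We also use methods developed for global vortices of integer winding [11–13]: the Fourier decomposition, the factorization by zero modes, and a trial function of Mironescu's type. The new steps are a monotonicity theorem in the fractional winding, the analysis of the mode that displaces one core relative to the other, and the control of the back reaction.

Sec. II constructs the strings and states the main result. Sec. III treats a string around an infinitely thin flux tube, and Sec. IV completes the proof in the full theory. Sec. V describes the dependence on the charges, and Sec. VI concludes.

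## II. String Solutions and Their Stability

### A. Model

The fields $\phi_1,\phi_2$ have relatively prime charges $q_1,q_2>0$, the gauge coupling is $e$, and the potential is

$$V=\sum_{n=1,2}\frac{\lambda_n}{4}(|\phi_n|^2-\eta_n^2)^2-\kappa(|\phi_1|^2-\eta_1^2)(|\phi_2|^2-\eta_2^2),$$

with $\lambda_n>0$ and $\lambda_1\lambda_2>4\kappa^2$. We set $\phi_n=\eta_nu_n$, measure lengths in units of $(\sqrt2eq_1\eta_1)^{-1}$, and define

$$\epsilon=\frac{\eta_2}{\eta_1},\qquad Q=\frac{q_2}{q_1},\qquad \beta=\frac{\lambda_1}{4e^2q_1^2},\qquad \mu^2=\frac{\lambda_2\epsilon^2}{4e^2q_1^2}.$$

With $Du_1=(\nabla-iA)u_1$ and $Du_2=(\nabla-iQA)u_2$, the energy per unit length is $\eta_1^2$ times

$$\int d^2x\left[|Du_1|^2+\epsilon^2|Du_2|^2+(\nabla\times A)^2+U\right].\tag{1}$$

Here $U$ is a positive definite quadratic form in the two variables $1-|u_n|^2$. For $\kappa=0$,

$$U=\tfrac12\beta(1-|u_1|^2)^2+\tfrac12\epsilon^2\mu^2(1-|u_2|^2)^2 .$$

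### B. Static String Solutions

We take $u_1=h_1(r)e^{in_1\theta}$, $u_2=h_2(r)e^{in_2\theta}$ and $A=\xi(r)\,d\theta$, and write

$$N=q_2n_1-q_1n_2,\qquad \nu=-N/q_1,\qquad w_1=n_1-\xi,\qquad w_2=n_2-Q\xi=\nu+Qw_1 .$$

The integer $N$ is the winding number of the Goldstone boson.

**Proposition.** For all couplings and all $(n_1,n_2)$, there is a smooth solution of this form with $h_n>0$ for $r>0$ and $h_n(\infty)=1$. Its tension within radius $R$ is $2\pi\eta_1^2g\ln R+O(1)$, where $g=\epsilon^2\nu^2/(1+\epsilon^2Q^2)$.

*Proof.* As is usual for global vortices (see, e.g., Ref. [14]), we subtract the divergence. We minimize

$$\mathcal E=\int_0^\infty r\,dr\left[h_1'^2+\epsilon^2h_2'^2+\frac{\xi'^2+w_1^2h_1^2+\epsilon^2w_2^2h_2^2-g\,1_{r>1}}{r^2}+U\right]$$

subject to $\xi(0)=0$. The minimum of $w_1^2+\epsilon^2w_2^2$ over $\xi$ is $g$, attained at some $\xi_\infty$. Hence $\mathcal E$ takes finite values, and

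$$w_1^2h_1^2+\epsilon^2w_2^2h_2^2-g\ge-g\left(|1-h_1^2|+|1-h_2^2|\right).$$

The bracket in $\mathcal E$ is therefore at least the derivative terms plus $U/2-Cr^{-4}1_{r>1}$.

In a minimizing sequence we may replace $h_n$ by $|h_n|$ and truncate $\xi$ to the smallest interval containing $0$, $n_1$ and $n_2/Q$. The sequence is bounded in $H^1_{\rm loc}(0,\infty)$, and $|\xi|\le Cr$ by the Cauchy-Schwarz inequality. Weak lower semicontinuity and Fatou's lemma give a minimizer.

The minimizer solves the field equations for $r>0$. Since $1-h_n\in H^1(1,\infty)$, we have $h_n\to1$, and uniqueness for ordinary differential equations gives $h_n>0$. Translates of $\xi$ converge to a bounded solution of $\xi''=(1+\epsilon^2Q^2)(\xi-\xi_\infty)$, so that $\xi\to\xi_\infty$ and $\xi'\to0$. Finally, the fields lie in $H^1_{\rm loc}(\mathbb R^2)$ and a point has zero capacity. They thus solve the equations weakly at the origin as well, and they are smooth because $\nabla\cdot A=0$. ∎

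By the $(n_1,n_2)$ string we mean any such minimizer. From now on $\kappa=0$. We put $t=\ln r$ and $\rho=\mu r$, and denote $d/dt$ by a dot. The field equations read

$$-\ddot h_1+w_1^2h_1=\beta r^2(1-h_1^2)h_1,\qquad -\ddot h_2+w_2^2h_2=\rho^2(1-h_2^2)h_2,\tag{2}$$

$$-w_1''+w_1'/r+h_1^2w_1=-\epsilon^2Qh_2^2w_2 .\tag{3}$$

The maximum principle gives $h_n\le1$. By the truncation, $|w_1|,|w_2|,|\nu|\le W$ with $W=C(1+|\nu|)$, where $C$ depends only on $n_1$ and $Q$.

### C. Stability Criterion

For a perturbation $(\delta u_1,\delta A,\delta u_2)=(\psi_1,\alpha,\psi)$, the quadratic part of Eq. (1) is

$$H=H_1[\psi_1,\alpha]+\epsilon^2\Big(K[\psi]-2Q\!\int\!\alpha\cdot J[\psi]\,d^2x+Q^2\!\int\! h_2^2|\alpha|^2d^2x\Big).\tag{4}$$

Here $H_1$ is the quadratic part of the one-field Abelian Higgs energy at $(u_1,A)$, and

$$K[\psi]=\int d^2x\left[|D\psi|^2+\mu^2(h_2^2-1)|\psi|^2+2\mu^2({\rm Re}\,\bar u_2\psi)^2\right],\qquad J[\psi]={\rm Im}(\bar u_2D\psi+\bar\psi Du_2).$$

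We call a string *stable* if $H\ge0$ for all smooth perturbations of compact support, with no symmetry imposed. Otherwise the linearized equations have an exponentially growing solution. Dependence on the coordinate along the string only adds squares to $H$.

Reversing both winding numbers does not affect stability, so we take $\nu\ge0$. Let $(h^0,\xi^0)$ be the ANO profile, that is, the radial minimizer of the one-field energy with winding $n_1$. Put $w^0=n_2-Q\xi^0$. For $1<\nu<2$, we define

$$\ell=\int_0^\infty\left[(w^0-1)^2-(\nu-1)^2\right]\varphi\,r^{\nu-2}\,dr,\qquad \ddot\varphi=(w^0-1)^2\varphi,\tag{5}$$

where $\varphi$ is the positive solution bounded at $r=0$, normalized to one at $r=1$. (We do not need uniqueness of the ANO minimizer. Conditions on $\ell$ are meant for every minimizer.)

**Theorem.** There is a constant $\nu_c\in(3/2,2)$, independent of all parameters, with the following property. Fix $q_1,q_2,e,\lambda_1,\lambda_2$ and $n_1$, and let $\kappa=0$. Then there is an $\epsilon_0>0$ such that the statements below hold for all $\eta_2/\eta_1<\epsilon_0$ and all $n_2$.

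If $|n_1|\le1$ or $\lambda_1<2e^2q_1^2$, the $(n_1,n_2)$ string is

- (a) stable for $|\nu|\le1$;
- (b) stable for $1<|\nu|<\nu_c$ if $\ell>0$, and unstable there if $\ell<0$;
- (c) unstable for $|\nu|>\nu_c$, with a growth rate at least of order $\sqrt{\lambda_2}\,\eta_2$.

If $|n_1|\ge2$ and $\lambda_1>2e^2q_1^2$, the string is unstable.

The sign of $\ell$ is often immediate, since $\xi^0$ lies strictly between $0$ and $n_1$. If $n_1\nu>0$, then $w^0>\nu$. If $n_1n_2<0$, then $1<w^0<\nu$. Thus

$$n_1\nu>0\ \Rightarrow\ \ell>0,\qquad\qquad n_1n_2<0\ \Rightarrow\ \ell<0.\tag{6}$$

In the proof, $C$ denotes positive constants independent of $\epsilon$, and $\asymp$ denotes equality up to such constants. Integrals without a measure are over $t$. We also use

$$T=\ln(1/\mu),\qquad I=\{1\le\rho\le2\},\qquad \omega=\min(r^2,1).$$

## III. Strings around a Thin Flux Tube

On its own length scale $1/\mu$, the field $\phi_2$ sees the ANO core as a thin flux tube. It then behaves as a global vortex with the fractional winding $s=|\nu|$.

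### A. Profiles

For a bounded function $w$, we call $G$ a *profile* if

$$-\ddot G+w^2G=\rho^2(1-G^2)G,\qquad 0<G\le1,\qquad G(\infty)=1.$$

For constant $w=s>0$ there is a unique profile $F_s(\rho)$. It is strictly increasing, equals $k_s\rho^s(1+O(\rho^2))$ near zero, and satisfies $1-F_s,\ F_s'=O(\rho^{-2})$ at infinity [15]. These facts do not require $s$ to be an integer.

**Lemma 1.** If $|w|\le W$, then $|\dot G/G|\le W$ and $G\ge F_W$.

*Proof.* The function $z=\dot G/G$ obeys $\dot z\le W^2-z^2$. If $|z|>W$ anywhere, it blows up at a finite $t$, which is impossible.

Next, $\Omega=F_W\dot G-G\dot F_W$ obeys

$$\dot\Omega=F_WG\,[w^2-W^2+\rho^2(G^2-F_W^2)].$$

If $G<F_W$ somewhere, there is a point with $G<F_W$ and $\Omega>0$, because $G/F_W\to1$ at infinity. Both inequalities persist towards smaller $t$, and $\Omega$ grows in that direction. This contradicts $|\Omega|\le2WF_W\to0$. ∎

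**Lemma 2.** Let $0<\gamma<s$ and $\gamma\le2$. If $|w|\le W$ and $|w^2-s^2|\le\delta(1+\rho^{-\gamma})$, then $\rho^2|G^2-F_s^2|\le C\delta$ everywhere, with $C=C(s,\gamma,W)$.

*Proof.* Write $F=F_s$ and $f=G-F$. Then $\mathcal Lf=(s^2-w^2)G$, where

$$\mathcal L=-\partial_t^2+s^2+\rho^2(G^2+GF+F^2-1).$$

We have $\mathcal L\rho^{-\gamma}\ge(s^2-\gamma^2-\rho^2)\rho^{-\gamma}$ and $\mathcal LF\ge\rho^2F_W^2F$. For a large constant $M$, the function $Z=\rho^{-\gamma}+MF$ therefore satisfies $\mathcal LZ\ge(1+\rho^{-\gamma})/C$. Since $f/Z$ vanishes at both ends, the maximum principle gives $|f|\le C\delta Z$. This proves the claim for bounded $\rho$. For large $\rho$ we have $\mathcal L\rho^{-2}\ge1/2$, and a second comparison gives $|f|\le C\delta\rho^{-2}$. ∎

### B. Fluctuations

The modes $\psi=e^{in_2\theta}(b\,e^{-im\theta}-\bar c\,e^{im\theta})$, $m\ge1$, decouple in $K$. So do the real and imaginary parts of $(b,c)$, which we may thus take to be real. Each mode contributes $2\pi K_m$, where

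$$K_m=\int\Big\{\dot b^2+\dot c^2+(w-m)^2b^2+(w+m)^2c^2+\rho^2\big[(2G^2-1)(b^2+c^2)-2G^2bc\big]\Big\}\tag{7}$$

with $(w,G)=(w_2,h_2)$. We write $K_m^s$ for the same form with $(w,G)=(s,F_s)$, and put

$$\|(b,c)\|^2=\int(b^2+c^2),\qquad \|(b,c)\|_\omega^2=\int\omega(b^2+c^2).$$

By density, it suffices to consider functions of compact support in $t$. The profile equation turns Eq. (7) into

$$K_m=\int\Big\{G^2\big[(\partial_t\tfrac bG)^2+(\partial_t\tfrac cG)^2\big]+m(m-2w)b^2+m(m+2w)c^2+\rho^2G^2(b-c)^2\Big\}.\tag{8}$$

For $F=F_s$, let $\sigma_\pm=s\pm1$ and $P_\pm=sF/\rho\mp F'$. The profile equation gives

$$\dot P_-=\sigma_-P_--\rho(1-F^2)F,\qquad \dot P_+=-\sigma_+P_++\rho(1-F^2)F.\tag{9}$$

Both functions are positive, with $P_\pm\asymp\rho^{\sigma_\pm}$ for $\rho\le1$ and $P_\pm\asymp1/\rho$ for $\rho\ge1$. Differentiating Eq. (9) shows that $(P_-,P_+)$ solves the Euler-Lagrange equations of $K_1^s$. Hence, as for integer $s$ [12, 13],

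$$K_1^s=\int\Big\{P_-^2(\partial_t\tfrac b{P_-})^2+P_+^2(\partial_t\tfrac c{P_+})^2+\rho^2F^2P_-P_+\big(\tfrac b{P_-}-\tfrac c{P_+}\big)^2\Big\}.\tag{10}$$

We will need two inequalities of Hardy type. Let $\Phi>0$ vary by a bounded factor on $I$, and put $\mathcal N=\int\Phi^2\dot x^2+\int_I\Phi^2x^2$. Integrating $\dot x$ from the point of $I$ where $\Phi|x|$ is least, we obtain the following.

- **(H1)** Suppose that, on one side of $I$, $\Phi(t)\le Ce^{-|t-t'|/C}\Phi(t')$ for all $t'$ between $I$ and $t$. By Young's inequality, the integral of $\Phi^2x^2$ over that side is at most $C\mathcal N$.
- **(H2)** Suppose that $\Phi(t)\le C\Phi(t')$ for $t\le t'$ in the region $\rho\le2$. By the Cauchy-Schwarz inequality, $\Phi^2x^2\le C(1+T-t)\mathcal N$ for $t\le T$. Hence $\int_{\rho\le1}\omega\Phi^2x^2\le CT^2\mathcal N$.

### C. Critical Winding

**Lemma 3.** The function $\Lambda(s)=\inf K_2^s/\|(b,c)\|^2$ has a unique zero $\nu_c$ in $s>0$, and $3/2<\nu_c<2$. It is negative for $s>\nu_c$. Moreover, $K_m^s\ge\|(b,c)\|^2/C$ if $m\ge2$ and $0<s<\nu_c$, or if $m=1$ and $0<s<1$.

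*Proof.* Lemma 2, applied with constant $w$, shows that $\Lambda$ is continuous.

*Step 1: $\Lambda<0$ for $s\ge2$.* Take $(b,c)=(P_-,P_+)/\rho$. By Eq. (9), the operator of $K_2^s$ maps this pair to $2(1-F^2)F\,(-1,1)$. Therefore

$$K_2^s=-4\int_0^\infty(1-F^2)FF'\,\frac{d\rho}{\rho^2}=-2\int_0^\infty F^2(2-F^2)\,\frac{d\rho}{\rho^3}<0.$$

The pair is bounded as $t\to-\infty$ and decays as $t\to\infty$, so a slowly varying cutoff preserves the sign.

*Step 2: $\Lambda(3/2)>0$.* At $s=3/2$ we have $K_2^s=K_1^s+6\int c^2$. Eq. (10) and (H1) with $\Phi=P_-$ give $\int b^2\le C(K_1^s+\int_Ic^2)$.

*Step 3: $\Lambda$ is strictly decreasing on $[1,2]$.* Let $1\le s<s'\le2$. Spreading $b$ over small $\rho$ shows that $\Lambda(s)\le(2-s)^2\le1$. On a sufficiently long interval, the lowest Dirichlet eigenfunction $(b,c)$ of $K_2^s$ thus has an eigenvalue $\Lambda_0<2$. We normalize it by $\|(b,c)\|=1$ and define

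$$F=F_s,\qquad S=F_{s'}/F,\qquad X=1-S^2,\qquad Y=\rho^2F^2X,\qquad \Delta=s'^2-s^2\le3.$$

Lemma 1 gives $X,Y\ge0$. With $c=Fy$, the equations for $S$ and $c$ are

$$\partial_t(F^2\dot S)=F^2S(\Delta-Y),\qquad -F^{-1}\partial_t(F^2\dot y)+(4+4s-\Lambda_0+\rho^2F^2)c=\rho^2F^2b.$$

We multiply the second equation by $Xc$, integrate by parts, and use the first. The result is

$$\int Ybc=\int\Big\{XF^2\dot y^2+\big[\dot S^2+\Delta+X(4+4s-\Lambda_0-\Delta+Y)\big]c^2\Big\}\ge\Delta\int c^2.\tag{11}$$

Let $d=s'-s$. From Eq. (7), the inequality $b^2+c^2-bc\ge bc$, and Eq. (11),

$$\begin{aligned}K_2^{s'}-\Lambda_0&=\int\big[(\Delta-4d)b^2+(\Delta+4d)c^2-2Y(b^2+c^2-bc)\big]\\&\le-d\,(4-s-s')\int(b^2-c^2).\end{aligned}$$

Eq. (8) gives $\Lambda_0\ge4-4s\int(b^2-c^2)$, so that $\int(b^2-c^2)\ge1/4$. Letting the interval grow, we obtain

$$\Lambda(s')\le\Lambda(s)-\tfrac14(s'-s)(4-s-s').$$

*Step 4: the remaining cases.* For $s<1$, Eq. (8) gives $\Lambda\ge4(1-s)$. The statements on $\Lambda$ now follow. For $m\ge3$ and $s<2$, we have $K_m^s\ge K_2^s$. For $m=1$ and $s<1$, Eq. (9) gives $\dot P_-/P_-\le-(1-s)$. Integration by parts in the first term of Eq. (10) then gives $K_1^s\ge(1-s)^2\int b^2$. The other two terms and (H1) control $\int c^2$. ∎

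This sign change is at odds with the absence of bounded zero modes for all real windings asserted in Ref. [16]. A step in that argument has been questioned in Ref. [13], and we do not use it.

## IV. Strings in the Full Theory

### A. Background Fields

We first show, with $C$ independent also of $n_2$, that

$$|w_2-\nu|\le CW\big(\epsilon^2+e^{-(r-CW)/2}\big).\tag{12}$$

Take a disc with first Dirichlet eigenvalue $\beta/8$ in the region $W^2/r^2\le\beta/8$. Positive multiples of its first eigenfunction, up to the height $3/4$, are strict subsolutions of the equation for $h_1$. Raising the multiple continuously from zero gives $h_1\ge3/4$ for $r\ge CW$. In that region $2\epsilon^2QW+We^{-(r-CW)/2}$ is a barrier for $\pm w_1$ in Eq. (3). This proves Eq. (12).

Now fix $n_2$. It suffices to prove the theorem along a subsequence of any sequence $\epsilon\to0$. Eq. (3) bounds $\xi'/r$ by $C(1+|\ln r|)$ near the origin, so $A$ is bounded. By elliptic estimates, a subsequence of $(u_1,A)$ converges in $C^2_{\rm loc}$ to some $(u^0,A^0)$.

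A change of $(h_1,\xi)$ in a bounded region changes the $\phi_2$ terms of $\mathcal E$ by $O(\epsilon^2)$. The limit therefore minimizes the one-field energy under such changes. Its energy is finite by Lemma 1 and Eq. (12). Cutting off any competitor at large $r$, we see that the limit is an ANO minimizer.

Lemma 1 and Eq. (12) also control the tails. Thus $A$, $u_1$ and $Du_1$ converge uniformly on the plane, and

$$|w_2-w^0|\le o(1)\,\omega,\qquad |Du_2|^2+\mu^2(1-h_2^2)\le\frac{C}{1+r^2}.\tag{13}$$

For $s=\nu>0$, Eq. (12) gives $|w_2^2-s^2|\le C\mu^\gamma(1+\rho^{-\gamma})$ whenever $0<\gamma<\min(s,2)$. Lemma 2, together with the trivial bound $\mu^2r^2$, then yields

$$\rho^2|h_2^2-F_s^2|\le C\mu^\gamma\omega.\tag{14}$$

For $0<s<2$ we fix $\gamma$ with $\max(0,2s-2)<\gamma<s$. Otherwise we take $\gamma=1$.

### B. Splitting Modes

For fixed $s>\nu_c$, Lemma 3 provides a pair with $K_2^s<0$ supported in a fixed range of $\rho$. By Eqs. (12) and (14), $K_2\le-1/C$ on this pair. Since $\int|\psi|^2d^2x\le C\mu^{-2}$, the growth rate is at least $\mu/C$. This is of order $\sqrt{\lambda_2}\,\eta_2$ in physical units.

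To make $\epsilon_0$ independent of $n_2$, we treat large $\nu$ directly. For small $\epsilon$, Eq. (12) gives $|w_2-\nu|\le\nu/100$ on $\nu/16\le\rho\le\nu/2$, uniformly in $\nu\ge1$. There $\ddot h_2\ge\nu^2h_2/2$ and $h_2\le1$. For large $\nu$ it follows that $h_2\le1/2$ on $\nu/8\le\rho\le\nu/4$.

Let $b$ be a bump of fixed shape in $t$ on the latter interval, let $c=0$, and let $m$ be the integer nearest to $\nu$. The coefficient of $b^2$ in Eq. (7) is at most $(\nu/100+1/2)^2-\nu^2/128$. Hence $K_m\le-\nu^2/C$ for large $\nu$, and the growth rate is again at least $\mu/C$. Only finitely many $n_2$ remain, and (c) is proved.

For $|n_1|\ge2$ and $2\beta>1$, the ANO string has a negative mode [10]. We approximate it by one of compact support and set $\psi=0$. Then $H<0$ for small $\epsilon$, which proves the last statement of the theorem.

### C. Positive Modes

In the cases claimed to be stable, our aim is the inequality

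$$K[\psi]\ge\frac{\mu^\gamma}{C}\int|J[\psi]|^2d^2x.\tag{15}$$

For the $(0,1)$ string it will hold under the constraint (20) below.

Consider first the mode $m=0$, that is, $\psi=u_2(x+iy)$ with real radial functions $x,y$. Then

$$K=2\pi\!\int\!\big[h_2^2(\dot x^2+\dot y^2)+2\rho^2h_2^4x^2\big],\qquad \int|J|^2d^2x=2\pi\!\int\! h_2^4(\dot y^2+4w_2^2x^2).$$

Eq. (13) gives $h_2^2w_2^2\le C\omega$, so it suffices to show $\int\omega h_2^2x^2\le CT^2K$. On $\rho\ge1$ this follows from $h_2\ge F_W$. On $\rho\le2$ the Bessel function $J_0(\rho)$ is positive, and

$$\partial_t(J_0\dot h_2-h_2\dot J_0)=J_0h_2(w_2^2+\rho^2h_2^2)\ge0.$$

The expression in parentheses on the left vanishes at $r=0$. Thus $h_2/J_0$ is nondecreasing, and (H2) applies with $\Phi=h_2$.

For the sum of the other modes, Eq. (13) gives

$$\int|J|^2d^2x\le C\Big(K+\int\frac{|\psi|^2}{1+r^2}\,d^2x\Big).$$

Eq. (15) therefore follows once we show, for every $m\ge1$, that

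$$K_m\ge\mu^\gamma\|(b,c)\|_\omega^2.\tag{16}$$

For $m\ge2W+1$ this is immediate from Eq. (8). Of the finitely many other modes, we postpone the case $m=1$, $s\ge1$. For the rest, $m>s$.

Choose $\chi_{\rm in}^2+\chi_{\rm out}^2=1$, with $\chi_{\rm in}=1$ for $t\le T/3$, $\chi_{\rm in}=0$ for $t\ge2T/3$, and derivatives of order $1/T$. Then $K_m$ equals the sum of its values on the two localized pairs, up to $O(T^{-2})\|(b,c)\|_\omega^2$.

On the inner pair, the terms with $\rho^2$ and the replacement of $w_2$ by $w^0$ cost $o(1)\|(b,c)\|_\omega^2$. What remains is

$$\int\big[\dot b^2+\dot c^2+(w^0-m)^2b^2+(w^0+m)^2c^2\big].$$

This is at least $\|(b,c)\|^2_\omega/C$. Indeed, both potentials have positive limits as $t\to\infty$, and the derivative terms bound the growth of $b^2+c^2$ towards $t\to-\infty$ by a linear function.

On the outer pair with $s>0$, Eqs. (12) and (14) give $K_m=K_m^s+o(1)\|(b,c)\|^2$, and Lemma 3 applies. For $s=0$ we use Eq. (8) with $w_2=o(1)$ instead. Adding the two parts proves Eq. (16).

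### D. Interaction between the Two Cores

Let $m=1$ and $1\le s<\nu_c$. By Eq. (10), displacing the $\phi_2$ core from a thin flux tube costs no energy at quadratic order. The sign of $K_1$ is thus set by the finite thickness of the tube.

Define $w_*=w_2$ for $r\le4\ln(1/\epsilon)$ and $w_*=s$ beyond. Eq. (12) gives $|w_*-w_2|\le C\epsilon^2\omega$ and $|w_*-s|\le Ce^{-r/2}$. Let $\varphi_\pm$ be the solutions of

$$\ddot\varphi_\pm=(w_*\pm1)^2\varphi_\pm$$

that are bounded at $r=0$ and equal to one at $r=1$. They are positive, and $z_\pm=\dot\varphi_\pm/\varphi_\pm$ lies in $[0,W+1]$. With $v_\pm=(w_*\pm1)^2-\sigma_\pm^2$, one integration gives

$$z_\pm-\sigma_\pm=\frac{1}{r^{\sigma_\pm}\varphi_\pm}\int_{-\infty}^t r^{\sigma_\pm}\varphi_\pm v_\pm .\tag{17}$$

The integral is uniformly bounded, since $1\le\varphi_\pm\le r^{W+1}$ for $r\ge1$. If $\sigma_\pm>0$, we get $|z_\pm-\sigma_\pm|\le Cr^{-\sigma_\pm}$ for $r\ge1$. Hence $\varphi_\pm\asymp r^{\sigma_\pm}$, and in turn $|z_\pm-\sigma_\pm|\le Cr^{-2\sigma_\pm}$.

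For $s>1$, the complete integral with the lower sign tends to $\ell$ by dominated convergence. If $\ell\ne0$, there is thus an $\epsilon$-independent radius beyond which

$${\rm sign}(\ell)\,(z_--\sigma_-)\asymp r^{-2\sigma_-}.\tag{18}$$

For $s=1$ we have $\sigma_-=0$ and $z_-\ge0$. Also $\dot z_-\ge-z_-^2$, with equality for $r>4\ln(1/\epsilon)$. Therefore $z_-\le C/T$ for $\rho\ge1$. If $n_1\ne0$, then $w^0$ is not constant, so $z_-\ge1/C$ at $r=1$ by Eq. (17). In that case $z_-\ge1/(CT)$ on $I$.

We now join the inner and outer solutions by defining

$$\Phi_\pm=P_\pm\varphi_\pm r^{-\sigma_\pm},\qquad d_\pm=\sigma_\pm-\dot P_\pm/P_\pm .$$

Eq. (9) gives $d_->0$ and $|d_\pm|\le C\min(\rho^2,1)$. Direct differentiation yields

$$\ddot P_\pm/P_\pm+v_\pm=\ddot\Phi_\pm/\Phi_\pm+2d_\pm(z_\pm-\sigma_\pm).$$

In Eq. (7) we replace $(w_2,h_2)$ by $(w_*,F_s)$, using Eq. (14). This gives $K_1^s+\int(v_-b^2+v_+c^2)$. Writing $b=\Phi_-x$ and $c=\Phi_+y$ and using Eq. (10), we find

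$$\begin{aligned}K_1={}&\int\Big[\Phi_-^2\dot x^2+\Phi_+^2\dot y^2+\rho^2F^2P_-P_+\big(\tfrac b{P_-}-\tfrac c{P_+}\big)^2\Big]\\&+2\int d_-(z_--\sigma_-)\,b^2+O(\mu^\gamma)\|(b,c)\|_\omega^2 .\end{aligned}\tag{19}$$

The term $d_+(z_+-\sigma_+)=O(\mu^2\omega)$ has been put into the error. The part of the second integral from any fixed bounded range of $r$ can be absorbed in the same way.

*Stable cases with $n_1\neq0$.* Suppose that $s=1$, or that $s>1$ and $\ell>0$. Put $\delta=1/T$ or $\delta=\mu^{2s-2}$, respectively. Up to the error term, the second integral in Eq. (19) is at least $(\delta/C)\int_Ib^2$. The last term of the first integral then controls $\int_Ic^2$.

Since $\varphi_\pm$ is nondecreasing, (H2) applies to $\Phi_\pm$. Since $z_\pm-\sigma_\pm=o(1)$ for $\rho\ge1$, (H1) applies to the right of $I$. Consequently,

$$K_1\ge\Big(\frac{\delta}{CT^2}-C\mu^\gamma\Big)\|(b,c)\|_\omega^2 .$$

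This proves Eq. (16), because $\gamma>2s-2$.

*The $(0,1)$ string.* Here the displacement is a translation of the whole string. We remove it by imposing

$$\int_I(b-c)\,d\rho=0.\tag{20}$$

On $I$ we have $\dot\Phi_\pm/\Phi_\pm=\dot P_\pm/P_\pm+o(1)$. The first integrand in Eq. (19) thus tends there to that of Eq. (10), which vanishes only for multiples of $(P_-,P_+)$. This pair violates Eq. (20), since $P_--P_+=2F'>0$. By compactness, the first integral is at least $\int_I(b^2+c^2)/C$ under the constraint. The preceding argument applies with $\delta=1$.

*The case $\ell<0$.* Rescale $\varphi_\pm$ so that $\varphi_\pm r^{-\sigma_\pm}\to1$ at infinity. Take $x=y=1$, with a slowly varying cutoff at both ends. Then $\|(b,c)\|_\omega\le C$, and the derivative terms can be made arbitrarily small.

The weight $\rho^2F^2P_-P_+$ is at most $C\min(\rho^{4s+2},1)$. The square multiplying it is $O(r^{-4\sigma_-})$ for $r\ge1$ and $O(r^{-2\sigma_+})$ for $r\le1$. Eqs. (18) and (19) give

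$$K_1\le C\mu^{4s-4}-\mu^{2s-2}/C+C\mu^\gamma<0,$$

which is the instability in (b).

### E. Back Reaction

It remains to control the mixing term in Eq. (4). Define

$$\widetilde H_1=H_1+\int(\nabla\cdot\alpha-{\rm Im}\,\bar u_1\psi_1)^2\,d^2x .$$

We use Theorem 1 of Ref. [10] in the gauge-fixed form in which it is proved there. At an ANO minimizer with $|n_1|=1$, or with $|n_1|\ge2$ and $2\beta<1$, the form $\widetilde H_1$ is at least a positive multiple of the squared $L^2$ norm on the orthogonal complement of the translation modes

$$\tau_j^0=(D_ju^0,\ \partial_jA^0-\nabla A^0_j),\qquad j=1,2.$$

These modes decay exponentially and are orthogonal to the gauge modes. For $n_1=0$ the bound holds without any condition.

By ellipticity, the $L^2$ norm may be replaced by the $H^1$ norm. The coefficients of $\widetilde H_1$ converge uniformly as $\epsilon\to0$. The bound thus persists in our background, on the orthogonal complement of any pair $Z_j$ that tends to $\tau_j^0$ in $L^2$.

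We obtain $Z_j$ by multiplying the scalar component of $\tau_j^0$ by $h^0/h_1$. This ratio tends to one pointwise. It is uniformly bounded, by Lemma 1 and because Eq. (2) gives $h_1\asymp r^{|n_1|}$ for $r\le1$. With this choice, $Z_j$ is exactly orthogonal to all gauge modes $(i\zeta u_1,\nabla\zeta)$.

Now let $\Psi$ be any perturbation of compact support. The exact translation modes

$$\tau_j=(D_ju_1,\ \partial_jA-\nabla A_j,\ D_ju_2)$$

solve the linearized equations and vanish at infinity, but they need not be square integrable. Let $\chi_R$ be a cutoff between the radii $R$ and $2R$. For any linear combination $\tau$ of these modes, integration by parts gives

$$|H[\chi_R\tau]|\le C\int|\nabla\chi_R|^2|\tau|^2d^2x\to0\qquad(R\to\infty).$$

The cross term with $\Psi$ vanishes for large $R$. Subtracting bounded multiples of $\chi_R\tau_j$ from $\Psi$ therefore changes $H$ by an arbitrarily small amount.

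For $n_1\ne0$, we use this freedom to make $(\psi_1,\alpha)$ orthogonal to the $Z_j$. This is possible because the matrix $\langle\tau_i,Z_j\rangle$ tends to the invertible matrix $\langle\tau_i^0,\tau_j^0\rangle$. For the $(0,1)$ string, we use it to impose Eq. (20) on the real and imaginary parts. This is possible because the two translations have $b-c=h_2'$ and $ih_2'$, and $h_2$ increases across $I$ by Eq. (14).

Finally, we add the gauge mode $(i\zeta u_1,\nabla\zeta,iQ\zeta u_2)$, where $\zeta\in H^2$ solves

$$(-\nabla^2+h_1^2)\zeta=\nabla\cdot\alpha-{\rm Im}\,\bar u_1\psi_1 .$$

This changes neither $H$ nor the conditions just imposed, and it gives $H_1=\widetilde H_1\ge\int|\alpha|^2d^2x/C$. Completing the square in $\alpha$ in Eq. (4) and using Eq. (15), we arrive at

$$H\ge\epsilon^2\Big(\frac{\mu^\gamma}{C}-C\epsilon^2\Big)\int|J|^2d^2x\ge0,$$

since $\mu\propto\epsilon$ and $\gamma<2$. This completes the proof of the theorem. ∎

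## V. Charge Dependence

**The case $q_1=1$.** Here $\nu=-N$ is an integer, so case (b) does not occur. For every $q_2$, a string with $|n_1|\le1$ is stable if and only if $|N|\le1$. For $(q_1,q_2)=(1,4)$, the stable strings with $|n_1|\le1$ are, up to an overall sign,

$$(0,1),\qquad(1,3),\qquad(1,4),\qquad(1,5).$$

These are the four types displayed in the snapshots of Ref. [4]. The force computed there vanishes between a compensated and a global string, and so does not determine whether $(1,3)$ and $(1,5)$ hold together. Eq. (19) shows that they do.

**The case $q_1\ge2$.** The global string $(0,1)$ is stable and has $|N|=q_1$. In addition, there is always a stable uncompensated string with $n_1=1$ and $|N|\ge2$. For $q_1\ge3$, the two integers $n_2$ adjacent to $q_2/q_1$ both fall under (a), and their values of $|N|$ add up to $q_1$. For $q_1=2$, the choice $n_2=(q_2+3)/2$ has $\nu=3/2$ and $|N|=3$, and it is stable by (b) and Eq. (6).

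The last example shows that the long-range force does not decide stability. For $(q_1,q_2)=(2,3)$, the strings $(1,2)$ and $(0,1)$ repel at long distance. Their composite $(1,3)$ is nevertheless linearly stable.

**Compensated strings.** For $q_1\ge2$, the minimal compensated string $(n_1,n_2)=(q_1,q_2)$ is stable for $\lambda_1<2e^2q_1^2$ and unstable for $\lambda_1>2e^2q_1^2$, although its tension is finite in both cases.

## VI. Conclusions and Discussions

We have shown that axisymmetric strings exist for all winding numbers, and we have classified their linear stability for $\eta_2\ll\eta_1$ and $\kappa=0$. The splitting instability sets in at a universal fractional winding $\nu_c\in(3/2,2)$. For $1<|\nu|<\nu_c$, the sign of the integral (5) determines whether the two cores stay together. Only the borderline cases $|\nu|=\nu_c$, $\ell=0$, and $\lambda_1=2e^2q_1^2$ with $|n_1|\ge2$ are left open.

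In axion models with the minimal anomaly coefficient, a string bounds $|N|$ domain walls [4]. For $q_1=1$, the strings that would bound more than one wall are unstable on the microscopic time scale $(\sqrt{\lambda_2}\eta_2)^{-1}$, without help from other strings or from walls. For $q_1\ge2$ this mechanism fails, even when $q_1<q_2$. The special role of a unit charge agrees with the arguments from wall dynamics in Ref. [9].

For the charges $3$ and $7$ considered in Ref. [8], the elementary string with $|N|=3$ is stable whichever VEV is the much larger one. Its decomposition therefore cannot begin with a linear instability of the string alone.

Our results concern small perturbations of isolated strings, and they do not give abundances in a network. We have not evaluated $\nu_c$ or $\epsilon_0$ numerically. In particular, we do not claim that the ratio $\eta_2/\eta_1=1/4$ of Refs. [4, 5] lies below $\epsilon_0$. Stability for comparable VEVs or for $\kappa\ne0$ remains to be determined.
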